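# Universal Couplings of Dark Strings to the Higgs and Z Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cosmic string of a hidden $U(1)_X$ interacts with the Standard Model through the Higgs portal coupling $\alpha$ and the kinetic mixing $\sin\epsilon$. We derive its linear couplings to the Higgs and $Z$ bosons from the nonlinear classical field equations, in the limit that the hidden scale $\sigma$ far exceeds the electroweak scale $\eta$. There is a critical portal coupling $\alpha_c$. Below it, both couplings depend on the hidden sector only through $g'\sin\epsilon/g_X$, and the $Z$ coupling lacks the suppression $(\eta/\sigma)^2$ found in earlier work. Above it, the Higgs field in the core is of order $\sigma$, but the Higgs coupling saturates at a universal value between $10.2\,\eta$ and $15.9\,\eta$. The $Z$ coupling then scales as $(\eta/\sigma)^p$, with $p=\sqrt{1+2M_Z^2/M_H^2}-1\approx0.44$. For small $\alpha$ and $\epsilon$ we give closed formulas that resum the logarithms of $\sigma/\eta$.

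## 1. Introduction

A spontaneously broken $U(1)_X$ is one of the most common additions to the Standard Model (SM), and it supports cosmic strings. When the SM fields are neutral under it, the strings are called dark [1]. They are made of a scalar $S$ and a gauge field $\hat X_\mu$, which reach the visible sector through the Higgs portal [2] and kinetic mixing with hypercharge [3]:

$$\mathcal L_{\rm int}=-\alpha\,\Phi^\dagger\Phi\,S^*S-\tfrac12\sin\epsilon\,\hat X_{\mu\nu}Y^{\mu\nu}.\tag{1.1}$$

Hyde, Long and Vachaspati [4] described the resulting interactions with Higgs and $Z$ bosons by the worldsheet action

$$S_{\rm int}=g_H\,\eta\int d\Sigma\;\phi_H+\frac{G_Z}{2}\int d\Sigma^{\mu\nu}Z_{\mu\nu}.\tag{1.2}$$

Here $\eta\approx174$ GeV, and $G_Z$ stands for their $g^Z_{\rm str}(\eta/\sigma)^2$, with $\sigma=\langle S\rangle$. Using approximate profiles, they estimated for $\sigma\gg\eta$ that

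$$g_H\simeq c_1\sin^2\epsilon+c_2\,\alpha,\qquad G_Z\simeq c_3\sin\epsilon\;(\eta/\sigma)^2.\tag{1.3}$$

These estimates underlie later work on radiation and cosmological signatures [5, 6]. Mota and Hindmarsh [7] showed that the core can carry a Higgs condensate of order $\sigma$, which falls off as $1/\rho$. They left open whether the linear Higgs coupling is then of order $\eta$, as in [4], or of the order of the condensate, as in [8]. The second option was adopted in [6].

Several ingredients of our analysis are known. A Higgs field charged under the gauge group of a heavy string forms a $Z$ string with non-integer winding around it [9, 10]. Goodband and Hindmarsh [10] noted that this picture might fail for a large positive portal coupling. A repulsive core affects the distant Higgs field only by an inverse logarithm [11], which is an example of the classical running of couplings on a defect [12, 13]. These works do not determine the couplings in Eq. (1.2).

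We go beyond this literature in four ways:

1. We prove that the decoupling limit has two regimes, separated by a single threshold $\alpha_c$, and we compute $\alpha_c$ for small $\epsilon$.
2. Below the threshold we show that the limiting couplings are independent of $\alpha$. The coupling $G_Z$ is unsuppressed, and $g_H$ is linear in $|\sin\epsilon|$ for small $\epsilon$. This corrects both parts of Eq. (1.3).
3. Above the threshold we show that $g_H$ tends to a pure number, which settles the question of [7] for the static field. We also find the exact exponent with which $G_Z$ vanishes.
4. For small $\alpha$ and $\epsilon$ we obtain both couplings in closed form, uniformly in $\ln(\sigma/\eta)$.

Section 2 defines the model and the couplings. Section 3 derives the decoupling limit, and Section 4 summarizes it. Appendix A treats small $\alpha$ and $\epsilon$. Appendix B proves the estimates that control the heavy fields and the tails.

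## 2. The Dark String Model

### 2.1 Gauge Sector

We use the model of [4], in which $D_\mu S=(\partial_\mu-\frac i2g_X\hat X_\mu)S$. The shift $Y'=Y+\sin\epsilon\,\hat X$ removes the kinetic mixing and multiplies the kinetic term of $\hat X$ by $\cos^2\epsilon$. Define

$$A=\sin\theta_wW^3+\cos\theta_wY',\qquad Z'=\cos\theta_wW^3-\sin\theta_wY'.\tag{2.1}$$

With $\bar g=\sqrt{g^2+g'^2}$, the neutral Higgs component obeys

$$D_\mu H=\Big(\partial_\mu+\tfrac i2\bar gZ'_\mu+\tfrac i2\nu g_X\hat X_\mu\Big)H,\qquad \nu\equiv\frac{g'\sin\epsilon}{g_X}.\tag{2.2}$$

The light massive eigenstate is $Z=\cos\zeta\,Z'+\sin\zeta\cos\epsilon\,\hat X$, where $\zeta=O(\nu\eta^2/\sigma^2)$. It couples to $H$ and $S$ with strengths $g_Z^H=-\bar g/2+O(\eta^2/\sigma^2)$ and $g^S_Z=O(\nu\eta^2/\sigma^2)$ [4].

### 2.2 Scalar Sector

With $P=\Phi^\dagger\Phi-\eta^2$ and $Q=S^*S-\sigma^2$, the potential is

$$U=\lambda P^2+\kappa Q^2+\alpha PQ,\qquad|\alpha|<\alpha_0\equiv2\sqrt{\lambda\kappa}.\tag{2.3}$$

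Let $k=\alpha/2\kappa$ and $\Lambda=\lambda-\alpha^2/4\kappa>0$. The derivatives of $U$ with respect to $Q$ and $P$ are

$$V_s=2\kappa(Q+kP),\qquad V_f=2\Lambda P+kV_s.\tag{2.4}$$

The Higgs boson is $\phi_H=\sqrt2\,[\cos\theta\,(|H|-\eta)-\sin\theta\,(|S|-\sigma)]$, with $\theta=O(\eta/\sigma)$. We set

$$M^2=4\Lambda\eta^2,\qquad\ell=M/\sigma,\qquad\beta=\bar g^2/8\Lambda.\tag{2.5}$$

The decoupling limit is $\ell\to0$ at fixed dimensionless couplings. In this limit $M_H/M\to1$ and $M_Z^2/M_H^2\to\beta$. We assume

$$\tfrac14<\beta<1,\qquad0\le\nu\le\tfrac12.\tag{2.6}$$

The measured masses give $\beta\approx0.53$. Reversing the sign of $\epsilon$ only reverses that of $G_Z$, so the second condition covers every $\epsilon$ if $g_X\ge2g'$.

### 2.3 Dark String Ansatz

As in [4], we study the string in which only $S$ winds. We set $A=W^\pm=\Phi^+=0$ and

$$H=f(\rho),\quad S=s(\rho)e^{i\varphi},\quad\hat X=\frac2{g_X}\big(1-b(\rho)\big)d\varphi,\quad Z'=\frac2{\bar g}\big(w(\rho)-\nu\big)d\varphi.\tag{2.7}$$

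Let $a=w-\nu b$, $e_Z^2=\bar g^2/2$ and $e_X^2=g_X^2/(2\cos^2\epsilon)$. The tension is

$$\mu=2\pi\int_0^\infty\!\rho\,d\rho\left[\frac{w'^2}{e_Z^2\rho^2}+\frac{b'^2}{e_X^2\rho^2}+f'^2+s'^2+\frac{a^2f^2+b^2s^2}{\rho^2}+U\right].\tag{2.8}$$

By the dark string we mean any minimizer of $\mu$ with $w(0)=\nu$ and $b(0)=1$. One exists by the direct method, as for the ordinary vortex [14]. With $\mathcal D=\rho\,\partial_\rho\,\rho^{-1}\partial_\rho$, it satisfies

$$\begin{aligned}\nabla^2f&=(a^2/\rho^2+V_f)f,&\qquad\mathcal Dw&=e_Z^2f^2a,\\ \nabla^2s&=(b^2/\rho^2+V_s)s,&\mathcal Db&=e_X^2(s^2b-\nu f^2a),\end{aligned}\tag{2.9}$$

and $(f,s,w,b)\to(\eta,\sigma,0,0)$ at infinity.

We fix the couplings by requiring that the sources in Eq. (1.2) reproduce the exact distant fields, as in Speight's treatment of vortices [15]. Write $Z=z(\rho)\,d\varphi$ and $\bar z=z-z(\infty)$. In the normalization of [4], the requirement is

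$$\phi_H\simeq\frac{g_H\eta}{2\pi}K_0(M_H\rho),\qquad\bar z\simeq-\frac{G_Z}{2\pi}M_Z\rho\,K_1(M_Z\rho)\qquad(\rho\to\infty).\tag{2.10}$$

The couplings are thus residues at the one-particle poles. They do not depend on how one divides the string into a core and a cloud.

## 3. Properties of the Dark String

Below, $C$ and $c$ are positive constants independent of $\ell$. Those in the estimates of Appendix B are also uniform over compact sets of couplings. We take limits along subsequences, and when the limit is unique the whole family converges.

### 3.1 String Solution

The tension does not increase if we replace $f$ and $s$ by their absolute values, or truncate $w/\nu$ and $b$ to $[0,1]$. We can therefore take $f,s>0$ for $\rho>0$, and $0\le b\le1$. Equations (2.9) give

$$\mathcal Da=(e_Z^2+\nu^2e_X^2)f^2a-\nu e_X^2s^2b,$$

so $a$ has no negative minimum. It follows that $w'/\rho$ increases to zero, and

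$$0\le a\le w\le\nu,\qquad w'\le0.\tag{3.1}$$

Let $\omega=\eta+1/\rho$. Appendix B proves that, for a fixed large $R$ and all $\rho\ge R/\sigma$,

$$|f-\eta|\le\frac C\rho,\qquad|Q|\le C\omega^2,\qquad b\le\frac{C\omega^2}{\sigma^2},\qquad|V_s|\le\frac{C\omega^4}{\sigma^2}.\tag{3.2}$$

These bounds hold whatever the size of the condensate in the core.

Set $r=M\rho$, $h=f/\eta$ and $t=\ln\sigma\rho$, and let a dot denote $d/dt$. The exact equations for the light fields are

$$\ddot h=\big[a^2+k\rho^2V_s+\tfrac12r^2(h^2-1)\big]h,\qquad\ddot w-2\dot w=\beta r^2h^2a.\tag{3.3}$$

For $R\ell\le r\le1$, both $\rho^2V_s$ and $b$ are $O(e^{-2t})=O(\ell^2/r^2)$.

By Eqs. (3.1)–(3.3), $(h,w)$ converges in $C^1$ on compact subsets of $0<r<\infty$. We call the result the outer limit. It solves

$$\nabla^2h=\Big[\frac{w^2}{r^2}+\frac{h^2-1}2\Big]h,\qquad\mathcal Dw=\beta h^2w,\tag{3.4}$$

with $(h,w)\to(1,0)$ at infinity. Its tails are $h-1\simeq qK_0(r)$ and $w\simeq q_Z\sqrt\beta\,rK_1(\sqrt\beta\,r)$. Appendix B shows that the forms (2.10) are approached uniformly in $\ell$, so

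$$g_H\to2\sqrt2\,\pi q,\qquad G_Z\to-\frac{4\pi}{\bar g}q_Z.\tag{3.5}$$

The remaining task is to find the condition that the core imposes at $r=0$. We use two comparison principles.

*Ratio principle.* Suppose that $h_\pm>0$ and
$$\nabla^2h_-/h_--\tfrac12h_-^2\;\ge\;\nabla^2h_+/h_+-\tfrac12h_+^2.$$
Then $h_-/h_+$ has no interior maximum larger than one. Indeed, at a maximum $\nabla^2h_-/h_-\le\nabla^2h_+/h_+$, which forces $h_-\le h_+$.

*Riccati principle.* Suppose that on $[t_0,t_1]$
$$\dot\Gamma+\Gamma^2\ge n^2-A_0e^{t_0-t}-A_1e^{t-t_1},\qquad0\le A_0,A_1\le\tfrac18.$$
Let $\Gamma_0$ solve $\dot\Gamma_0+\Gamma_0^2=n^2$, with $|\Gamma_0|\le\frac18$ and $\Gamma_0(t_0)\le\Gamma(t_0)-2A_0$. Then $\Gamma(t_1)\ge\Gamma_0(t_1)-2A_1$, because $\Gamma_0+2A_0e^{t_0-t}-2A_1e^{t-t_1}$ is a subsolution. The corresponding upper bound holds in the same way.

### 3.2 Tension and the Critical Portal Coupling

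In this subsection we use units with $\sigma=1$. Set $\eta=0$ in Eq. (2.8) and leave $w(\infty)$ free. Call this functional $E_\alpha$, and let $\mu_c(\alpha)$ be its infimum with the other couplings held fixed.

For $f=0$ and $w=\nu$, $E_\alpha$ is the Nielsen–Olesen energy. Its minimum $\hat\mu$ is attained by profiles $(s_0,b_0)$ that approach the vacuum exponentially, with $s_0<1$ [14]. Multiplying the equation for $s_0$ by $s_0$ shows that the scalar gradient energy is $2\kappa\int s_0^2(1-s_0^2)$. Stationarity under dilations equates the magnetic and potential energies. Adding the three contributions gives

$$\hat\mu=2\kappa\int d^2x\,(1-s_0^2).\tag{3.6}$$

As $\ell\to0$, the string converges on bounded sets to a minimizer of $E_\alpha$, which we call the core limit. To see this, take any configuration with finite $E_\alpha$. At arbitrarily small cost it can be cut off so that $(f,s,b)=(0,1,0)$ and $w$ is constant at large $\rho$. Now replace $f$ by $\max(f,\eta)$, and let $w$ fall to zero between $1/\eta$ and $2/\eta$. This costs $O(\eta^2|\ln\eta|)$, so $\limsup\mu\le\mu_c$.

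The energy bound gives weak local convergence of the string profiles, and Eqs. (2.9) improve this to $C^1$ convergence. By lower semicontinuity, the limit minimizes $E_\alpha$. The argument also applies if the couplings converge along the sequence.

For $\alpha\le0$ we have $U\ge\kappa(1-\tilde s^2)^2+\Lambda f^4$, where $\tilde s=\min(s,1)$. Hence $E_\alpha\ge\hat\mu+\Lambda\int f^4$. The function $\mu_c(\alpha)$ never exceeds $\hat\mu$, and it is concave because it is an infimum of affine functions. There is therefore an $\alpha_c\in[0,\alpha_0]$ that separates two cases.

- **Normal string, $\alpha<\alpha_c$.** Here $\mu_c=\hat\mu$, and the core limit is $(f,s,w,b)=(0,s_0,\nu,b_0)$. For $\alpha\le0$ this follows from the bound just given. For $0<\alpha<\alpha'<\alpha_c$, it follows from
$$E_\alpha=\frac\alpha{\alpha'}E_{\alpha'}+\Big(1-\frac\alpha{\alpha'}\Big)E_0\ge\hat\mu+\Big(1-\frac\alpha{\alpha'}\Big)\lambda\int f^4.$$
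- **Condensed string, $\alpha>\alpha_c$.** Here $\mu_c<\hat\mu$, so the core limit has $f>0$. The condensate is of order $\sigma$.

To bound $\alpha_c$, perturb the normal core by $f\propto\min\{1,(\rho_1/\rho)^\nu\}$, cut off logarithmically at large distance. For $\alpha>0$ and $\rho_1>1$, the second variation is at most

$$2\pi\nu+C\nu^2(1+\ln\rho_1)-\alpha\int_{\rho<\rho_1}d^2x\,(1-s_0^2),\tag{3.7}$$

up to an arbitrarily small cutoff error. By Eq. (3.6), $\alpha_c=0$ for $\nu=0$, and $\alpha_c\le4\pi\kappa\nu/\hat\mu+o(\nu)$ for small $\nu$. Appendix A shows that this bound is sharp.

### 3.3 Coupling of the Higgs to the String

**Normal string.** In the core, $f/f(0)$ converges to the regular solution $\chi_\alpha$ of

$$\ddot\chi=\big[\nu^2(1-b_0)^2-\alpha e^{2t}(1-s_0^2)\big]\chi.\tag{3.8}$$

Choose $\alpha'\in(\alpha,\alpha_c)$. The second variations of $E_\alpha$ and $E_{\alpha'}$ are non-negative, so $\chi_\alpha$ and $\chi_{\alpha'}$ have no zeros. The Wronskian $\chi_{\alpha'}\dot\chi_\alpha-\chi_\alpha\dot\chi_{\alpha'}$ starts at zero and has derivative $(\alpha'-\alpha)e^{2t}(1-s_0^2)\chi_\alpha\chi_{\alpha'}>0$. Its limit is therefore positive.

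At large $t$, each solution is a combination of $e^{\nu t}$ and $e^{-\nu t}$, or of $t$ and $1$ if $\nu=0$. The growing term has a non-negative coefficient. If that coefficient vanished for $\chi_\alpha$, the limit of the Wronskian could not be positive. Hence $\dot\chi_\alpha/\chi_\alpha\ge c/t$ at large $t$.

Now let $\Gamma=\dot h/h$. For $R\ell\le r\le\frac12$, Eq. (3.3) gives

$$\dot\Gamma+\Gamma^2\ge-Ce^{-2t}-\tfrac12r^2.$$

For a large fixed $t_0$ and small $\ell$, we have just shown that $\Gamma(t_0)\ge2Ce^{-2t_0}$. The Riccati principle with $\Gamma_0=0$ then gives $\Gamma\ge-r^2$ from $t_0$ out to $r=\frac12$. Integrating inward from $r=\frac12$, and using the convergence to $\chi_\alpha$ in the core, we find $h\le C$ everywhere. The second of Eqs. (3.3) then gives $\nu-w\le Cr^2(1+|\ln r|)$.

The outer limit is thus bounded and has $w(0)=\nu$. If $\nu=0$, it is regular at the origin, and the ratio principle gives $h\equiv1$. If $\nu>0$, then $h\propto r^\nu$ at small $r$. This is the $Z$ string with winding $\nu$ of [9, 10].

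This solution is unique. Its energy is

$$E=\int r\,dr\Big[\frac{w'^2}{\beta r^2}+h'^2+\frac{w^2h^2}{r^2}+\frac{(h^2-1)^2}4\Big].$$

Given two solutions, put $v=w_2-w_1$ and $\Delta=h_2^2-h_1^2$. Integrating by parts and using Eq. (3.4) for the first solution gives

$$E_2-E_1=\int r\,dr\left[\frac{v'^2}{\beta r^2}+h_1^2\Big(\frac{h_2}{h_1}\Big)'^{\,2}+\frac{\Delta^2}4+\frac{h_2^2v^2+2w_1v\Delta}{r^2}\right].\tag{3.9}$$

The boundary terms vanish because $h_i\propto r^\nu$ and $v(0)=0$. The cross term satisfies $2w_1v\Delta/r^2\ge-\Delta^2/4-4\nu^2v^2/r^4$. Hardy's inequality gives $\int v'^2dr/r\ge\int v^2dr/r^3$.

Since $4\nu^2\beta<1$, we conclude that $E_2>E_1$ unless the solutions coincide. Exchanging their roles proves uniqueness. For integer winding, uniqueness under this type of condition is due to Alama, Bronsard and Giorgi [16].

The ratio principle gives $h\le1$. For $\nu>0$ we then have $(1-\nabla^2)(1-h)>0$, so $1-h\ge cK_0(r)$ for $r\ge1$. Writing $q=-q_H(\nu)$, we obtain

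$$\boxed{\,g_H\to-2\sqrt2\,\pi\,q_H(\nu)\qquad(\alpha<\alpha_c)\,}\tag{3.10}$$

Here $q_H(0)=0$ and $q_H(\nu)>0$ for $\nu>0$. Apart from $\nu$, this function depends only on $M_Z/M_H$.

**Condensed string.** Let $u=rh/\sqrt2$. For $R\ell\le r\le1$, we have $u\le C$ and

$$r^2\nabla^2h=(u^2+\mathcal E)h,\qquad\mathcal E=a^2+O(\ell^2/r^2+r^2).\tag{3.11}$$

Choose $r_c=e^{t_0}\ell$ with $t_0$ large and fixed, and a small fixed $r_0$, so that $\mathcal E\le\frac12$ on $[r_c,r_0]$. We show in three steps that $u$ approaches $1$ between the two scales.

First, $h_-=c\,(1/r-r/r_0^2)$ satisfies $r^2\nabla^2h_-=h_-$, so it is a subsolution for $c\le1$. Because the core is condensed, $h\ge h_-$ at $r_c$ if $c$ is small. The ratio principle gives $h\ge h_-$ on $[r_c,r_0]$. The outer limit is positive and tends to $1$, so $u\ge c$ for all $r\ge r_c$.

Second, $w$ satisfies $\ddot w-2\dot w=2\beta u^2(w-\nu b)$. Take $\delta>0$ small, with $\delta(\delta+2)\le\beta c^2$. By Eq. (3.2), $C[(\ell/r)^\delta+\ell^2]$ is then a supersolution on $r\ge r_c$. It bounds $w$, and hence $a$.

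Third, $u$ satisfies

$$\ddot u-2\dot u=u(u+1)(u-1)+\mathcal Eu,$$

where now $|\mathcal E|\le C[(\ell/r)^\delta+r^\delta]$. The coefficient $u(u+1)$ is bounded below. After reducing $\delta$ if necessary, the maximum principle gives

$$|u-1|\le C\big[(\ell/r)^\delta+r^\delta\big]\qquad(r_c\le r\le1).\tag{3.12}$$

The outer limit therefore has $w=0$ and $h=h_*$, where

$$\nabla^2h_*=\tfrac12h_*(h_*^2-1),\qquad h_*\simeq\frac{\sqrt2}r\quad(r\to0),\qquad h_*\simeq1+q_*K_0(r)\quad(r\to\infty).\tag{3.13}$$

The ratio of two such solutions tends to $1$ at both ends, so $h_*$ is unique. Its equation contains no parameters, and so $q_*$ is a pure number. The same kind of profile occurs in the mean-field theory of critical adsorption on a thin rod [17].

To bound $q_*$, write a trial function as $h=\coth(\vartheta/2)$. Then

$$\nabla^2h-\tfrac12h(h^2-1)=-\tfrac12(h^2-1)\,\mathcal N,\qquad\mathcal N=\nabla^2\vartheta-(\vartheta'^2-1)\coth(\vartheta/2).$$

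For $\vartheta=\sqrt2\,r$ we have $\mathcal N<0$, so $h_*\ge\coth(r/\sqrt2)$. On $r\ge1$, take $e^{-\vartheta}=e^{-\sqrt2}K_0(r)/K_0(1)$. This choice has $\nabla^2\vartheta=\vartheta'^2-1>0$, so again $\mathcal N<0$. Hence $q_*\ge2e^{-\sqrt2}/K_0(1)>1.15$.

For the upper bound, take $\vartheta=r+\frac12\ln(1+4r/5)$, which has $\vartheta'(0)<\sqrt2$. Comparing the Taylor series of the squares shows that $e^\vartheta\ge1+\frac75r(1+r/2)$. Therefore

$$r\Big(r+\frac54\Big)\mathcal N\ge\frac74-\frac{3r}{4r+5}-\frac{24}{7(r+2)}=\frac{112r^2+85r+10}{28(4r+5)(r+2)}>0.$$

This trial function lies above $h_*$, and its tail gives $q_*\le\sqrt{10/\pi}$. We obtain

$$\boxed{\,g_H\to g_*\equiv2\sqrt2\,\pi q_*,\qquad10.2<g_*<15.9\qquad(\alpha>\alpha_c)\,}\tag{3.14}$$

**Two consequences.** The value $g_*$ bounds $\limsup g_H$ for every $\alpha$, including $\alpha_c$. Any outer limit obeys $\ddot u-2\dot u\ge2(u-1)-Cr^2$ wherever $u>1$ and $r\le1$. Comparison with $1+Cr+\delta r^{-1/2}$, followed by $\delta\to0$, gives $u\le1+Cr$. The ratio principle then gives $h\le h_*$.

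Also, $\alpha_c>0$ whenever $\nu>0$. Otherwise we could let $\alpha\downarrow0$ and $\ell\to0$ together so that $h(1)\to h_*(1)>1$. But the core limit would then be that of $\alpha=0$, which has $f=0$ and a growing solution of Eq. (3.8). The argument for the normal string would give $h(1)\le1$ in the limit, a contradiction.

### 3.4 Coupling of the Z Boson to the String

The mass eigenstate satisfies

$$(\mathcal D-M_Z^2)\bar z=-2J,\qquad J=g^H_ZPa+g_Z^SQb.$$

Let $I=\rho I_1(M_Z\rho)$, which solves the homogeneous equation. The Wronskian $(\bar zI'-\bar z'I)/\rho$ has derivative $2JI_1(M_Z\rho)$. At infinity it equals $-M_ZG_Z/2\pi$. At the origin it equals $-M_Z\Phi_Z/2\pi$, where $\Phi_Z=2\pi z(\infty)$ is the $Z$ flux. This gives the exact sum rule

$$G_Z=\Phi_Z-\frac{4\pi}{M_Z}\int_0^\infty d\rho\,I_1(M_Z\rho)\,J,\qquad\Phi_Z=-\frac{4\pi\nu}{\bar g}\big[1+O(\ell^2)\big].\tag{3.15}$$

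The flux term is absent from Eq. (1.3). In [4], $Z$ is expanded about $z(\infty)\,d\varphi$, and only the source away from the axis is kept. That background is singular on the axis, where it carries the entire flux. The flux does appear in a side remark of [4], but not in its final result.

**Normal string.** The same Wronskian, applied to Eq. (3.4), gives

$$\boxed{\,G_Z\to-\frac{4\pi}{\bar g}q_Z(\nu),\qquad q_Z(\nu)=\nu+\sqrt\beta\int_0^\infty dr\,I_1(\sqrt\beta\,r)(1-h^2)w\;\ge\;\nu\,}\tag{3.16}$$

The limiting coupling is therefore at least $4\pi\sin\theta_w|\sin\epsilon|/g_X$ in magnitude.

**Condensed string.** In the condensate the local $Z$ mass is proportional to $1/\rho$, so the flux is screened by a power law. To find the power, take $\nu>0$ and let $\Pi=-\dot w/w\ge0$. Let $p$ be the positive root of $p(p+2)=2\beta$, so that $p<1$. Then

$$\dot\Pi=(\Pi-p)(\Pi+p+2)-2\beta(u^2-1)+2\beta\nu u^2\,b/w.\tag{3.17}$$

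On $1\le r\le2$ we have $\dot\Pi\ge\Pi^2-C$. Since $\Pi$ does not blow up, it is bounded at $r=1$ uniformly in $\ell$.

The last term of Eq. (3.17) is non-negative. Integrating over $r_c\le r\le1$ and using Eq. (3.12), we find

$$2\int(\Pi-p)_+\,dt\le\Pi\big|_{r=1}+2\beta\int|u^2-1|\,dt\le C.$$

The core limit has $w>0$, so $w\ge c\,(\ell/r)^p$ on this interval. It follows that $b/w\le C(\ell/r)^{2-p}$, and the last term of Eq. (3.17) also has a bounded integral. The same argument now gives $\int|\Pi-p|\,dt\le C$. Hence $c\,\ell^p\le w(r=1)\le C\ell^p$.

At fixed $r$ we have $b=O(\ell^2)\ll\ell^p$. So $w/\ell^p$ converges to a nonzero decaying solution of $\mathcal Dw=\beta h_*^2w$. Its tail amplitude is nonzero because $h_*-1$ decays exponentially. Equation (B.3) then yields

$$\boxed{\,c\Big(\frac\eta\sigma\Big)^p\le|G_Z|\le C\Big(\frac\eta\sigma\Big)^p,\qquad p=\sqrt{1+2\beta}-1\approx0.44\qquad(\alpha>\alpha_c)\,}\tag{3.18}$$

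The constants depend on the hidden sector, but the exponent depends only on $M_Z/M_H$.

## 4. Conclusion

We have determined the decoupling limit of the linear couplings of the dark string for every portal coupling $\alpha\ne\alpha_c$, under the conditions (2.6). With $\nu=g'\sin\epsilon/g_X>0$, the results are:

| | Normal, $\alpha<\alpha_c$ | Condensed, $\alpha>\alpha_c$ |
|---|---|---|
| $g_H$ | $-2\sqrt2\,\pi\,q_H(\nu)$ | $g_*$, between $10.2$ and $15.9$ |
| $G_Z$ | $-(4\pi/\bar g)\,q_Z(\nu)$ | of order $(\eta/\sigma)^p$, $p\approx0.44$ |

For small $\nu$, Appendix A gives $q_H\simeq q_Z\simeq\nu$ and $\alpha_c\simeq4\pi\kappa\nu/\hat\mu$. When $\alpha$ and $\nu$ are both small, the limit is approached slowly, and Eq. (A.2) should be used at finite $\sigma$.

The single-particle emission rates of [5] are proportional to the squares of these couplings. Within that description, $Z$ emission from a normal string with $\nu\neq0$ is of the same order in $\eta/\sigma$ as linear Higgs emission. It exceeds the earlier estimate by a factor of order $(\sigma/\eta)^4$. A large condensate gives no power-law enhancement of linear Higgs emission, because the Higgs self-interaction screens it. The Aharonov–Bohm phases of [4] depend only on the total fluxes and are unchanged.

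Our results are classical and concern the straight string within the ansatz (2.7). We have not proved stability against charged perturbations, although none was found numerically in [10] for the fractional $Z$ string with $\nu\le\frac12$. We have bounded $g_*$ but not evaluated it. Pair emission and the nonlinear annihilation of condensates at cusps [7] are separate processes, which these couplings do not determine.

## Appendix A. Limit of Small Portal Coupling and Kinetic Mixing

Define

$$\gamma_0=\frac{\alpha\hat\mu}{4\pi\kappa},\qquad\varpi=|\gamma_0|+\nu,\qquad L=\ln\frac\sigma M,\qquad D=1-\frac{\gamma_0}\nu\tanh\nu L,\tag{A.1}$$

where $\nu^{-1}\tanh\nu L$ means $L$ at $\nu=0$. Let $\varpi\to0$ and $\ell/\varpi\to0$ at fixed $\lambda$, $\kappa$ and gauge couplings, with $D\ge c>0$. We show that

$$g_H=2\sqrt2\,\pi\,\frac{\gamma_0-\nu\tanh\nu L}{1-(\gamma_0/\nu)\tanh\nu L}+o(\varpi),\qquad G_Z=-\frac{4\pi\sin\theta_w\sin\epsilon}{g_X}\,[1+o(1)].\tag{A.2}$$

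**The reference flow.** Put $\chi_0=\cosh\nu t-(\gamma_0/\nu)\sinh\nu t$ and $\Gamma_0=\dot\chi_0/\chi_0$. Then $\dot\Gamma_0+\Gamma_0^2=\nu^2$, which is the running described in [12, 13]. The fraction in Eq. (A.2) is $\gamma\equiv-\Gamma_0(L)$.

On $[0,L]$ we have $\chi_0\ge c\cosh\nu t$, so $|\Gamma_0|\le C\varpi$. We also have $(\varpi/\nu)\sinh\nu t\le C\chi_0$ and $\partial\Gamma_0/\partial\gamma_0=-\chi_0^{-2}$. A change of $o(\varpi)$ in $\gamma_0$ therefore changes $\Gamma_0$ by $o(\varpi)$ on the whole interval.

**The core.** The core limit is the Nielsen–Olesen string with $f=0$. Let $t_0\to\infty$ sufficiently slowly. Then $h/h(t_0)\to1$ uniformly for $t\le t_0$. Integrate Eq. (3.3), using Eq. (3.6) and $a\le\nu(1-b)$. This gives

$$\Gamma(t_0)=-\gamma_0+o(\varpi)+O\big(u(t_0)^2\big),$$

where the last term is non-negative.

**Between the scales.** Suppose that $\Gamma\ge-\frac12$ up to some $t_1$, corresponding to a radius $r_1\le r_0$ with $r_0$ small and fixed. Since $u\le C$ and $\dot u/u=1+\Gamma$, we have $u^2\le Ce^{t-t_1}$.

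The function $-w'/r$ decreases and $w\ge0$, so $-w'(r_1)/r_1\le2\nu/r_1^2$. Integrating $\mathcal Dw=\beta h^2a$ inward then gives $\nu-w\le C\nu e^{t-t_1}$. Consequently, for $t_0\le t\le t_1$,

$$\dot\Gamma+\Gamma^2\ge\nu^2-C\varpi e^{-2t}-C(\nu^2+r_1^2)e^{t-t_1}.$$

The Riccati principle gives $\Gamma(t_1)\ge\Gamma_0(t_1)-o(\varpi)-Cr_1^2>-\frac12$. By continuity, the supposition holds all the way to $r_0$.

This lower bound implies $h\le Cr^{-1/4}$, so $u^2\le Cr^{3/2}$. The upper Riccati bound now applies as well, and

$$\Gamma=\Gamma_0+o(\varpi)+O(r^{3/2}).\tag{A.3}$$

In particular, $\Gamma=-\gamma+o(\varpi)$ at $r=\varpi$.

**The tail.** By Eq. (A.3), the outer limit is bounded and has $w=0$, so it is $h\equiv1$. The same equation shows that the convergence is uniform on $r\ge\varpi$. There $y=h-1$ obeys

$$(\nabla^2-1)y=o(1)\,y+F,\qquad F=h\Big(\frac{a^2}{r^2}+\frac{kV_s}{M^2}\Big),\qquad ry'\big|_{r=\varpi}=-\gamma+o(\varpi).$$

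By Eq. (3.2),
$$\int_\varpi^1|F|\,r\,dr=O(\nu^2|\ln\varpi|+\ell^2/\varpi)=o(\varpi),$$
and $F=o(\varpi)$ uniformly for $r\ge1$. The Neumann Green function on $r>\varpi$ is bounded by $CK_0(r_>)I_0(r_<)$. Hence $y=\gamma K_0+o(\varpi)(1+K_0)$, and Eq. (B.3) gives the first formula in Eq. (A.2).

For the second formula we use the sum rule (3.15). We have $a\le\nu$, and $h\to1$ with $h\le Cr^{-1/4}$ near the origin. By Eq. (B.2), $P$ decays at a rate larger than $M_Z$. Dominated convergence shows that the term containing $Pa$ is $o(\nu)$. The term containing $Qb$ is $O(\nu\ell^2)$, by Eqs. (3.2) and (B.2). This proves Eq. (A.2).

**Consequences.** Taking $\alpha=0$ and $\nu L\to\infty$ gives $q_H(\nu)=\nu+o(\nu)$ and $q_Z(\nu)=\nu+o(\nu)$. If $\gamma_0/\nu$ is fixed below $1$, then $D\ge c$ for every $L$. In that case $g_H=O(\nu)$, which is incompatible with Eq. (3.14). Together with Eq. (3.7), this gives

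$$\alpha_c=\frac{4\pi\kappa}{\hat\mu}\,\nu\,[1+o(1)].\tag{A.4}$$

As an illustration, the benchmark $\sin\epsilon=0.1$, $g_X=1$ of [4] gives $G_Z\approx-0.60$ at leading order. The estimate given there is $-0.17\,(\eta/\sigma)^2$.

## Appendix B. Estimates on the Field Equations

**A bound independent of the core.** The first estimate is of Keller–Osserman type [18]. Let $\tau$ be a smooth cutoff equal to $1$ on $[\rho_1,2\rho_1]$ and supported in $[\rho_1/2,4\rho_1]$. Multiply the scalar equations by $\tau^4P/f$ and $\tau^4Q/s$, and integrate over the plane. Since $PV_f+QV_s=2U$,

$$\int\tau^4\Big[f'^2\Big(1+\frac{\eta^2}{f^2}\Big)+s'^2\Big(1+\frac{\sigma^2}{s^2}\Big)+2U\Big]=-\int\Big[\tau^4\frac{Pa^2+Qb^2}{\rho^2}+4\tau^3\tau'\Big(\frac{Pf'}f+\frac{Qs'}s\Big)\Big].\tag{B.1}$$

Because $P^2\le|P|(f^2+\eta^2)$, we have

$$4\tau^3|\tau'Pf'|/f\le\tfrac12\tau^4f'^2(1+\eta^2/f^2)+8\tau^2\tau'^2|P|,$$

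and similarly for $s$. Now use $U\ge c(P^2+Q^2)$, the bounds $a,b\le1$, and Young's inequality. The result is

$$\int\tau^4\,(f'^2+s'^2+P^2+Q^2)\le C/\rho_1^2.$$

Since $(f-\eta)^4\le P^2$, we have $|f-\eta|\le C/\rho_1$ somewhere in $[\rho_1,2\rho_1]$. The gradient bound extends this to the whole interval. The same holds for $s$, so $|f-\eta|+|s-\sigma|\le C/\rho$ for all $\rho$.

**The heavy fields.** For $\rho\ge R/\sigma$ with $R$ large, we now have $\sigma/2\le s\le2\sigma$ and $f\le C\omega$. We use the following barrier three times. Suppose that $y$ vanishes at infinity and
$$|\nabla^2y-m^2y|\le m^2B\omega^j,\qquad m^2\ge c\sigma^2,\quad j\le4.$$
Suppose also that $|y|\le CB\omega^j$ at $\rho=R/\sigma$. Since $\nabla^2\omega^j\le24\,\omega^j/\rho^2\le\frac12m^2\omega^j$, the maximum principle gives $|y|\le CB\omega^j$ throughout. The same is true with $\mathcal D$ in place of $\nabla^2$.

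1. The equation for $b$ gives $b\le C\omega^2/\sigma^2$.
2. The function $y_1=s-\sigma$ satisfies
$$\nabla^2y_1=2\kappa s(s+\sigma)y_1+s(b^2/\rho^2+\alpha P),$$
so $|y_1|\le C\omega^2/\sigma$ and $|Q|\le C\omega^2$. Then $|\nabla^2f|\le C\omega^3$. Interpolation over a length $1/\omega$ gives $|f'|\le C\omega^2$, and hence $|\nabla^2P|\le C\omega^4$.
3. Let $y_2=y_1+kP/2\sigma$. Then $V_s=4\kappa\sigma y_2+2\kappa y_1^2$, and
$$\nabla^2y_2=4\kappa\sigma s\,y_2+O(\omega^4/\sigma).$$
Thus $|y_2|\le C\omega^4/\sigma^3$ and $|V_s|\le C\omega^4/\sigma^2$.

This proves Eq. (3.2).

**The tails.** Use units with $\eta=1$, and put $\mathcal Y=|f-1|+\sigma|s-\sigma|$ and $\mathcal A=a+b$. Let $\phi_S$ be the heavy scalar eigenstate, and let $\bar x$ be the heavy counterpart of $\bar z$. Since $\theta=O(1/\sigma)$, $\mathcal Y$ is comparable to $|\phi_H|+\sigma|\phi_S|$. Likewise, $\mathcal A$ is comparable to $|\bar z|+|\bar x|$.

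By Eqs. (2.4) and (3.2), $\mathcal Y$ is uniformly small beyond a large fixed radius $\rho_1$. Expanding Eqs. (2.9) about the vacuum there gives

$$\begin{aligned}(1-M_H^{-2}\nabla^2)\phi_H,\quad(1-M_S^{-2}\nabla^2)\,\sigma\phi_S&=O(\mathcal Y^2+\mathcal A^2),\\(1-M_Z^{-2}\mathcal D)\bar z,\quad(1-M_X^{-2}\mathcal D)\bar x&=O(\mathcal{YA}).\end{aligned}$$

Fix rates $m_1<M_H$ and $m_2<M_Z$. Apply the maximum principle with the weights $e^{-m_i(\rho-\rho_1)}+\delta$, absorb the terms containing the small factor $\mathcal Y$, and let $\delta\to0$. With a subscript $1$ denoting values at $\rho_1$, this gives

$$\mathcal A\le C\mathcal A_1e^{-m_2\rho},\qquad\mathcal Y\le C(\mathcal Y_1+\mathcal A_1)e^{-m_1\rho}.\tag{B.2}$$

We choose the rates close enough to the masses that $2m_1$ and $2m_2$ exceed $M_H$, and $m_1$ exceeds $M_Z$. This is possible by Eq. (2.6). The role of the condition $M_H<2M_Z$ in vortex tails was noted in [19].

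The sources for $\phi_H$ and $\bar z$ then decay faster than the corresponding free solutions. Variation of parameters gives

$$\begin{aligned}\Big|\phi_H-\frac{g_H}{2\pi}K_0(M_H\rho)\Big|&\le C(\mathcal Y_1+\mathcal A_1)^2e^{-(M_H+c)\rho},\\ \Big|\bar z+\frac{G_Z}{2\pi}M_Z\rho K_1(M_Z\rho)\Big|&\le C\mathcal A_1e^{-(M_Z+c)\rho}.\end{aligned}\tag{B.3}$$

The couplings (2.10) therefore exist. They can be read off at a large fixed radius with an error that is uniform in $\ell$, which proves Eq. (3.5).
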